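\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}_{\mathbb{P}}(F)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Noise restores uniqueness of equilibrium states]{Noise restores uniqueness and stability of equilibrium states for random non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study topologically exact random local homeomorphisms and arbitrary H\"older potentials, with no small variation or pressure gap condition. We prove that an arbitrarily small non-degenerate i.i.d.\ noise in the potential leaves at most one ergodic equilibrium state among the measures whose distortion at time $n$ is $o(\sqrt n)$. Among measures of bounded distortion no noise is needed. For maps with neutral behaviour of order $\alpha$ and noisy $\beta$-H\"older potentials with $\beta>\alpha/2$, the equilibrium state exists and is unique among all invariant measures. It varies continuously with the maps, the potential and the temperature, zero temperature included. The threshold is optimal: $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$.
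\end{abstract}

\maketitle

\section{Introduction}

An equilibrium state is an invariant probability measure that maximizes the sum of the entropy and the integral of a given potential. By the theory of Sinai, Ruelle and Bowen, a H\"older potential on a transitive uniformly hyperbolic system has exactly one \cite{Bowen}. One neutral fixed point is enough to destroy this. As in Hofbauer's examples \cite{Hof}, the Dirac measure at that point may share the maximum with another measure. This coexistence is a first-order phase transition, and the equilibrium state jumps when the potential crosses it. For this reason the theory of non-uniformly expanding maps either restricts the potential, as in \cite{VV,Li}, or compares only expanding measures, as in \cite{PV}.

The random theory has followed the same lines. Kifer \cite{Kifer} and Mayer, Skorulski and Urba\'nski \cite{MSU} treated maps that expand uniformly or in the mean. Arbieto, Matheus and Oliveira \cite{AMO} proved existence of equilibrium states for non-uniformly expanding maps and potentials of small variation. Stadlbauer, Suzuki and Varandas \cite{SSV} developed the formalism at high temperature. Bilbao and Ramos \cite{BR}, whose paper is our starting point, proved uniqueness among non-uniformly expanding measures and equilibrium stability, again for small variation. Other classes of potentials with a pressure gap appear in \cite{AFGV,BOS}. The uniqueness theorems in these works carry deterministic results over to the random setting, under hypotheses that keep the system away from phase transitions.

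In this work we allow every H\"older potential, and we use the randomness to prove uniqueness where it fails for the deterministic system. The outcome is simplest to describe for maps with neutral points of order $\alpha$, modelled on $x\mapsto x+x^{1+\alpha}$, and for $\beta$-H\"older potentials. There are three regimes.
\begin{itemize}
\item If $\beta>\alpha$, every potential has a unique equilibrium state, with or without noise.
\item If $\alpha/2<\beta\le\alpha$, equilibrium states can coexist. They never do once a non-degenerate i.i.d.\ noise, of any size, is added to the potential.
\item If $\beta\le\alpha/2$, coexistence can survive the noise.
\end{itemize}
The uniqueness statements come from two theorems that hold for all uniformly exact random local homeomorphisms, over any ergodic driving system and with contracting regions allowed. The one without noise removes the small variation hypothesis from the uniqueness result of \cite{BR}.

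We also obtain stability. In the first two regimes the noisy equilibrium state depends continuously on the maps, the potential and the temperature. In particular its zero temperature limit always exists, which is false without noise even on the full shift \cite{CH}. For Gaussian noise we give a H\"older modulus that does not depend on the temperature.

The mechanism comes from statistical mechanics. Imry and Ma \cite{IM} observed that the disorder in a region of volume $n$ favours one of two phases by an amount of order $\sqrt n$. The phases therefore cannot coexist if changing phase costs less than that. Aizenman and Wehr \cite{AW} made this rigorous for lattice systems of dimension at most two, by proving that the free energy is differentiable in the mean of the random field; see also \cite{ANSW,DHP}. Giacomin and Toninelli \cite{GT} proved a similar smoothing for pinning models. These are close to induced maps at one neutral point, and Lacoin \cite{Lacoin} found the critical exponent $1/2$ for them.

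Two more ingredients are needed here. The first is a Gibbs property in probability for equilibrium states (Proposition~\ref{gibbs}), which we obtain without a reference measure or a spectral gap. The second is a resampling argument (Proposition~\ref{main}), which identifies the sample measures themselves and not only an averaged order parameter.

The paper is organized as follows. Section~\ref{statements} contains the hypotheses and the main results, and Section~\ref{prelim} the facts we need on entropy and zooming times. In Section~\ref{transfer} we prove the Gibbs property. Uniqueness is proved in Section~\ref{states} and stability in Section~\ref{stability}. Section~\ref{applications} gives examples and shows that the thresholds are optimal.

\section{Setting and main results}\label{statements}

Let $(M,d)$ be a compact metric space. Let $\theta$ be an invertible ergodic transformation of a Lebesgue probability space $(\Omega,\mathcal A,\PP)$, and write $\EE$ for expectation. Given a measurable family of local homeomorphisms $f_\omega:M\to M$, put
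\[
f^n_\omega=f_{\theta^{n-1}\omega}\circ\dots\circ f_\omega,\qquad F(\omega,x)=(\theta\omega,f_\omega x).
\]
We denote by $\MM$ the set of $F$-invariant probability measures with marginal $\PP$, and by $\mu_\omega$ the sample measures of $\mu\in\MM$. This set carries the weak topology, defined by the integrals of functions in $L^1(\Omega,C^0(M))$.

Fix $\beta\in(0,1]$. Let $|\psi|_\beta$ be the $\beta$-H\"older seminorm and $\|\psi\|_\beta=\|\psi\|_\infty+|\psi|_\beta$. A \emph{potential} is a measurable function $\Phi:\Omega\times M\to\RR$ such that $\Phi_\omega=\Phi(\omega,\cdot)$ satisfies $\EE\|\Phi_\omega\|_\beta<\infty$. We write $S_n\Phi=\sum_{j<n}\Phi\circ F^j$. The \emph{pressure} of $\Phi$ is
\[
P(\Phi)=\sup_{\mu\in\MM}\Big\{h_\mu(F|\theta)+\int\Phi\,d\mu\Big\},
\]
where $h_\mu(F|\theta)$ is the entropy relative to the base. An \emph{equilibrium state} is a measure that attains this supremum.

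\subsection*{Hypotheses about the generating maps}
We assume uniform local injectivity and uniform topological exactness.
\begin{itemize}
\item[(I)] There is $\delta_0>0$ such that $f_\omega x\ne f_\omega y$ for every $\omega$ whenever $0<d(x,y)\le\delta_0$.
\item[(II)] For every $\eps>0$ there is $k\ge1$ such that $f^k_\omega(B(x,\eps))=M$ for all $\omega$ and $x$.
\end{itemize}

Expansion is a property of measures in our setting. We express it through a variant of Pinheiro's zooming times \cite{Pinheiro}, which are hyperbolic times with an arbitrary rate of backward contraction. Let
\[
B_\omega(x,n,\eps)=\{y:\ d(f^j_\omega x,f^j_\omega y)<\eps\ \text{ for }0\le j\le n\}.
\]

\begin{definition}
Let $0<\delta<\delta_0/2$ and let $(a_k)_{k\ge1}$ be a non-increasing positive sequence tending to zero. We call $n$ a \emph{zooming time} of $(\omega,x)$ if
\begin{itemize}
\item[(Z1)] for $0\le j<n$, every point of $B_{\theta^j\omega}(f^j_\omega x,n-j,\delta)$ is at distance at most $a_{n-j}$ from $f^j_\omega x$;
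\item[(Z2)] $f^n_\omega(B_\omega(x,n,\eps))=B(f^n_\omega x,\eps)$ for every $0<\eps\le\delta$.
\end{itemize}
Let $H_n$ be the set of such $(\omega,x)$. An ergodic measure $\mu\in\MM$ is \emph{zooming} if $\inf_n\mu(H_n)>0$ for some choice of $\delta$ and $(a_k)$. Put
\[
c_n=1+\sum_{k=1}^n a_k^\beta .
\]
We say that $\mu$ has \emph{bounded distortion} if the choice can be made with $c_n$ bounded. We say that it has \emph{subdiffusive distortion} if the choice can be made with $c_n=o(\sqrt n)$.
\end{definition}

Non-uniformly expanding measures have bounded distortion (Example~\ref{nue}). Subdiffusive distortion also admits measures with zero Lyapunov exponents.

\subsection*{Hypothesis about the noise}
We add to a random system an independent noise that acts on the potential.
\begin{itemize}
\item[(III)] The base is the product of an ergodic system, with points $w$, and the shift on arrays $(\eta_{j,i})_{j\in\mathbb Z,\,i\ge1}$. The $\eta_{j,i}$ are independent real variables, and $\eta_{j,i}$ has a non-atomic law $\rho_i$. The map $f_\omega$ depends only on $w$, and
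\[
\Phi(\omega,x)=\phi(w,x)+\xi_0(x),\qquad \xi_j=\sum_{i\ge1}\eta_{j,i}\,\psi_i .
\]
Here $\phi$ is any potential, $\sum_i\EE|\eta_{0,i}|\,\|\psi_i\|_\beta<\infty$, and the functions $\psi_i$ together with the constants span a dense subspace of $C^0(M)$.
\end{itemize}
The product of an ergodic system and a Bernoulli shift is ergodic, so this is a base of the kind considered above. The first factor may be a single point. On a torus, $\xi_j$ may be a random Fourier series with non-zero coefficients that are as small and as rapidly decreasing as we like.

\subsection*{Statement of results}
Our main result is that noise excludes coexistence.

\begin{maintheorem}\label{thA}
Assume {\rm(I)}, {\rm(II)} and {\rm(III)}. Then at most one ergodic equilibrium state of $\Phi$ has subdiffusive distortion.
\end{maintheorem}

The same method gives a statement without noise.

\begin{maintheorem}\label{thB}
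Assume {\rm(I)} and {\rm(II)}. For every potential, at most one ergodic equilibrium state has bounded distortion.
\end{maintheorem}

To obtain conclusions about all invariant measures we consider maps that may be neutral but do not contract.
\begin{itemize}
\item[(IV)] $M$ is a closed connected Riemannian manifold, and there are $\alpha,\kappa,\delta_0>0$ such that, for every $\omega$,
\[
d(f_\omega x,f_\omega y)\ge d(x,y)+\kappa\, d(x,y)^{1+\alpha}\quad\text{whenever }d(x,y)\le\delta_0 .
\]
\end{itemize}
This implies (I) and (II), by Lemma~\ref{weak}. For $T\ge0$ let $P_T(\Phi)$ be the supremum of $Th_\mu(F|\theta)+\int\Phi\,d\mu$ over $\MM$. We call the maximizers equilibrium states at temperature $T$.

\begin{maintheorem}\label{thC}
Assume {\rm(III)}, {\rm(IV)} and $\beta>\alpha/2$.
\begin{enumerate}
\item At every temperature $T\ge0$ there is exactly one equilibrium state in $\MM$.
\item Fix the base, the noise and the constants in {\rm(IV)}. Suppose that $T_m\to T\ge0$, that $\EE\|\phi_m-\phi\|_\beta\to0$, and that $\sup_xd(f_{m,\omega}x,f_\omega x)\to0$ in probability. Then the pressures and the equilibrium states converge.
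\item Suppose that the $\eta_{j,i}$ are standard Gaussian and that $\beta<\alpha$. For $t\in\ell^2$ put $u_t=\sum_it_i\psi_i$, and let $\mu^{t,T}$ be the equilibrium state of $\Phi+u_t$ at temperature $T$. There is $C$, independent of $T$, such that for $s,t\in\ell^2$ with $|t|\le1$,
\[
\Big|\int u_s\,d\mu^{t,T}-\int u_s\,d\mu^{0,T}\Big|\le C\,|s|\,|t|^{2\beta/\alpha-1}.
\]
\end{enumerate}
\end{maintheorem}

Finally, we show that the thresholds are optimal. Let $f$ be the degree three map of $\RR/\mathbb Z$ whose lift satisfies
\begin{equation}\label{circle}
f(x)=x+2\cdot4^\alpha x|x|^\alpha\ \text{ for }|x|\le\tfrac14,\qquad f(x+\tfrac12)=f(x)+\tfrac32 .
\end{equation}
It satisfies (IV), and $0$ and $\frac12$ are neutral fixed points. Put $r(x)=d(x,\{0,\frac12\})$.

\begin{maintheorem}\label{thD}
Let $f_\omega=f$ for all $\omega$.
\begin{enumerate}
\item If $\beta\le\alpha$ and $A$ is large, then $\PP\times\delta_{\{0\}}$ and $\PP\times\delta_{\{1/2\}}$ are both equilibrium states of $-Ar^\beta$.
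\item If $\beta\le\alpha/2$, the same holds for $-Ar^\beta+\xi_0$. Here $\xi_j$ is any noise as in {\rm(III)} with mean zero and $\|\xi_j\|_\beta\le L$ almost surely, and $A$ is large in terms of $\alpha$, $\beta$ and $L$.
\end{enumerate}
\end{maintheorem}

In this example we may take $c_n=O(\log n)$ if $\beta=\alpha$, and $c_n=O(\sqrt n)$ if $\beta=\alpha/2$. So Theorem~\ref{thB} fails for logarithmic distortion, and Theorem~\ref{thA} fails for distortion $O(\sqrt n)$.

Our results do not cover maps with critical points or equilibrium states with a negative Lyapunov exponent, and they give no rate of mixing.

\section{Preliminaries}\label{prelim}

\subsection{Entropy and topological pressure}
We use two standard results on random transformations \cite{Bog,KL}. A set $Q\subset M$ is $(\omega,n,\eps)$-\emph{separated} if any two of its points $y\neq y'$ satisfy $d(f^j_\omega y,f^j_\omega y')>\eps$ for some $0\le j<n$. The variational principle states that
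\begin{equation}\label{vp}
P(\Phi)=\sup_{\eps>0}\ \limsup_{n\to\infty}\frac1n\,\EE\log\sup_Q\sum_{y\in Q}e^{S_n\Phi(\omega,y)},
\end{equation}
where $Q$ runs over the $(\omega,n,\eps)$-separated sets.

Let $\mathcal B$ be the $\sigma$-algebra of $\Omega\times M$. A finite partition $\mathcal P$ of $M$ is \emph{generating} for $\mu$ if $\mathcal A\vee\bigvee_{j\ge0}F^{-j}\mathcal P=\mathcal B$ modulo $\mu$. In that case the Kolmogorov--Sinai theorem gives
\begin{equation}\label{ks}
h_\mu(F|\theta)=\inf_n\frac1nH_\mu\Big(\bigvee_{j<n}F^{-j}\mathcal P\,\Big|\,\mathcal A\Big)=H_\mu(\mathcal P\,|\,F^{-1}\mathcal B).
\end{equation}

\subsection{Zooming times}
A zooming time remains one if we decrease $\delta$ or increase $(a_k)$. So when we compare two measures we may use the same $\delta$ and $(a_k)$ for both. Fix these data and a partition $\mathcal P$ of $M$ into $N$ sets of diameter less than $\delta$. By (I), each $f_\omega$ is injective on each element of $\mathcal P$, so every point has at most $N$ preimages. By (II), each $f_\omega$ is onto.

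The definition gives $F(H_n)\subset H_{n-1}$. Let $\mu$ be an ergodic zooming measure and $(\hat F,\hat\mu)$ its natural extension. We lift sets and functions to the extension without changing their names. The sets $\hat F^nH_n$ decrease, so
\[
E_0=\bigcap_{n\ge1}\hat F^nH_n\quad\text{satisfies}\quad\hat\mu(E_0)=\inf_n\mu(H_n)>0 .
\]
If $\hat F^np\in E_0$ then $n$ is a zooming time of $p$. By ergodicity, almost every point has infinitely many zooming times.

\begin{lemma}\label{jac}
Let $\mu\in\MM$, and suppose that $\mu$-almost every point has infinitely many zooming times. Then $\mathcal P$ is generating, and there is a function $g\ge0$ with $\int g\,d\mu=h_\mu(F|\theta)\le\log N$ that has the following property. For almost every $\omega$, every $n$ and every measurable $u:M\to[0,\infty)$,
\begin{equation}\label{rok}
\int u\,e^{S_ng}\,d\mu_\omega\le\sup_{z\in M}\ \sum_{f^n_\omega y=z}u(y).
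\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x$ has infinitely many zooming times and that $y$ has the same $\mathcal P$-itinerary. Then (Z1) gives $d(x,y)\le a_n$ for infinitely many $n$, so $x=y$. Hence $\mathcal P$ is generating.

The conditional measures of $\mu$ given $F^{-1}\mathcal B$ live on the finite sets $F^{-1}(\theta\omega,z)$, and $\mathcal P$ separates the points of these sets. Let $e^{-g(\omega,y)}$ be the conditional mass of $(\omega,y)$. Then $\int g\,d\mu=H_\mu(\mathcal P|F^{-1}\mathcal B)$, which is the entropy by \eqref{ks}. The conditional mass of $(\omega,y)$ given $F^{-n}\mathcal B$ is $e^{-S_ng(\omega,y)}$. So the left side of \eqref{rok} is the $\mu_{\theta^n\omega}$-average over $z$ of the sum of $u$ over the preimages of $z$ that have positive conditional mass.
\end{proof}

\section{Transfer operator}\label{transfer}

The transfer operator is $\mathcal L_\omega u(z)=\sum_{f_\omega y=z}e^{\Phi_\omega(y)}u(y)$. Our basic quantity is
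\[
G_n(\omega)=\log\min_{z\in M}\mathcal L^n_\omega1(z)=\log\min_{z\in M}\sum_{f^n_\omega y=z}e^{S_n\Phi(\omega,y)} .
\]
It satisfies $|G_n|\le n\log N+\sum_{j<n}\|\Phi_{\theta^j\omega}\|_\infty$. Positivity of the operators gives
\[
G_{n+m}\ge G_n+G_m\circ\theta^n .
\]
By (I), the preimages of a point under $f^n_\omega$ form an $(\omega,n,\delta_0)$-separated set. So \eqref{vp} and Kingman's theorem yield
\begin{equation}\label{upper}
\frac{\EE G_n}{n}\le\lim_{m\to\infty}\frac{G_m(\omega)}m\le P(\Phi)\quad\text{for all $n$ and almost every }\omega .
\end{equation}

We will also replace $(\Phi_{\theta^j\omega})_{j<n}$ by other sequences $\Psi=(\Psi_j)_{j<n}$ of H\"older functions, keeping the maps. We then write $S_n\Psi=\sum_j\Psi_j\circ f^j_\omega$ and $G_n(\Psi)$. Clearly
\begin{equation}\label{lip}
|G_n(\Psi)-G_n(\Psi')|\le\sum_{j<n}\|\Psi_j-\Psi_j'\|_\infty .
\end{equation}

\subsection{Changing the endpoint of an orbit}
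Let $k$ be given by (II) for $\eps=\delta$, and let $K\ge k$. For $n>K$ let $H_n^K$ be the set of points with a zooming time in $[n-K,n-k]$, and let $H_n^K(\omega)$ be its fibre. Define a non-increasing sequence by
\[
b_i=\diam M\ \ (i\le K),\qquad b_i=\min\{\diam M,a_{i-K}\}\ \ (i>K).
\]
We say that $y$ \emph{follows} $x$ if $d(f^j_\omega x,f^j_\omega y)\le b_{n-j}$ for $0\le j<n$. Put
\[
R_n(\Psi)=\log(KN^K)+\sum_{j<n}|\Psi_j|_\beta\,b_{n-j}^\beta ,
\]
and write $R_n(\omega)$ when $\Psi_j=\Phi_{\theta^j\omega}$. For a constant $C_K$ and all $i\ge1$,
\begin{equation}\label{cost}
\EE R_n\le C_Kc_n,\qquad R_{in}\le\sum_{l<i}R_n\circ\theta^{ln}.
\end{equation}

\begin{lemma}\label{glue}
Let $\mu$ and $g$ be as in Lemma~\ref{jac}. For almost every $\omega$, every measurable $A\subset H^K_n(\omega)$, every $\Psi$ and every $z\in M$,
\[
\int_Ae^{S_ng+S_n\Psi}\,d\mu_\omega\le e^{R_n(\Psi)}\sum_ye^{S_n\Psi(y)},
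\]
where the sum runs over the points $y$ with $f^n_\omega y=z$ that follow some point of $A$. In particular the integral is at most $e^{R_n(\Psi)+G_n(\Psi)}$.
\end{lemma}

\begin{proof}
By \eqref{rok} it suffices to bound the sum of $e^{S_n\Psi(x)}$ over the points $x\in A$ with a common image $z'=f^n_\omega x$. For each such $x$ choose a zooming time $m\in[n-K,n-k]$, and group the points according to the pair $(m,f^m_\omega x)$. There are at most $KN^K$ groups.

Consider the group of a pair $(m,p)$. Since $n-m\ge k$, there is $p'\in B(p,\delta)$ with $f^{n-m}_{\theta^m\omega}p'=z$. By (Z2), each $x$ in the group has a companion $y\in B_\omega(x,m,\delta)$ with $f^m_\omega y=p'$. The points of the group are $(\omega,m,\delta_0)$-separated and $2\delta<\delta_0$, so their companions are distinct. By (Z1), $y$ follows $x$, and therefore $S_n\Psi(x)\le S_n\Psi(y)+\sum_j|\Psi_j|_\beta b_{n-j}^\beta$. Now sum over the groups.
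\end{proof}

\subsection{A Gibbs property in probability}
Let $\mu$ be an ergodic zooming equilibrium state and put
\[
D_n(\omega,x)=G_n(\omega)-S_n(g+\Phi)(\omega,x).
\]
Thus $e^{D_n}$ is the ratio of the conditional mass $e^{-S_ng}$ of a preimage to its Gibbs weight $e^{S_n\Phi-G_n}$.

\begin{proposition}\label{gibbs}
For every $\eps>0$ and every sufficiently large $K$ there is $C$ such that
\[
\mu\big(H^K_n\cap\{|D_n|\le Cc_n\}\big)\ge1-\eps\quad\text{for all }n>K .
\]
\end{proposition}

\begin{proof}
The sequence $D_n$ is superadditive over $F$. Since $\int(g+\Phi)\,d\mu=P(\Phi)$, the ergodic theorem and \eqref{upper} give $\lim_m D_m/m\le0$ almost everywhere. Lemma~\ref{glue} gives
\begin{equation}\label{tail}
\int_{H^K_m}e^{-D_m-R_m}\,d\mu\le1\quad\text{for all }m>K.
\end{equation}

Let $E=\bigcup_{i=k}^K\hat F^iE_0$. By ergodicity, $\hat\mu(E)\ge1-\eps/4$ when $K$ is large. Also $\hat F^{-m}E\subset H_m^K$ for every $m>K$.

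Fix $n>K$. Let $\tau$ be the first return time to $E$ under $\hat F^n$, and put $D^*=D_{n\tau}$ on $E$. We use Kac's formula in the form
\[
\int_E\sum_{l<\tau}v\circ\hat F^{ln}\,d\hat\mu\le\int v\,d\hat\mu\qquad(v\ge0),
\]
which does not require $\hat F^n$ to be ergodic. It shows that $D^*$ is integrable and that $\int_E\tau\,d\hat\mu\le1$. With \eqref{cost} it also gives $\int_ER_{n\tau}\,d\hat\mu\le\EE R_n$.

By superadditivity, the $l$-th Birkhoff sum of $D^*$ under the return map is at most $D_{m_l}$, where $m_l$ is the time of the $l$-th return measured in iterates of $\hat F$. The ratio $m_l/l$ has a finite limit. So the Birkhoff averages of $D^*$ have non-positive limit, and
\[
\int_ED^*\,d\hat\mu\le0 .
\]

To bound the negative part of $D^*$, we use $\max\{y,0\}\le v+e^{y-v}$ for $v\ge0$, with $y=-D^*$ and $v=R_{n\tau}+\tau$. Since $\{\tau=i\}\subset H^K_{in}$, inequality \eqref{tail} gives
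\[
\int_E\max\{-D^*,0\}\,d\hat\mu\le\EE R_n+1+\sum_{i\ge1}e^{-i}\le\EE R_n+2 .
\]
Hence $\int_E|D^*|\,d\hat\mu\le2\EE R_n+4\le(2C_K+4)c_n$. The set $E\cap\hat F^{-n}E$ lies in $H_n^K$ and has measure at least $1-\eps/2$, and on it $D^*=D_n$. Markov's inequality completes the proof.
\end{proof}

\section{Equilibrium states}\label{states}

\subsection{Uniqueness in the presence of noise}
Theorem~\ref{thA} follows at once from the next proposition, because the functions $\psi_i$ separate probability measures on $M$.

\begin{proposition}\label{main}
Assume {\rm(I)}, {\rm(II)} and {\rm(III)}. Let $\mu$ and $\nu$ be ergodic equilibrium states with subdiffusive distortion. Then for every $i$ we have $\int\psi_i\,d\mu_\omega=\int\psi_i\,d\nu_\omega$ almost surely.
\end{proposition}

The idea is to resample about $\eps\sqrt n$ of the first $n$ coefficients of $\psi_i$, once upwards and once downwards. The law of the noise changes very little, so the second difference of $\EE G_n$ is $O(\eps^2\sqrt n)$. If the two states differed, one would profit from the first change and the other from the second. The second difference would then be at least of order $\eps\sqrt n$.

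\begin{proof}
Write $\psi=\psi_i$, $\eta_j=\eta_{j,i}$ and $\rho=\rho_i$, and suppose that the conclusion fails.

\smallskip
\emph{Step 1: a local event that distinguishes $\mu$ from $\nu$.}
For $\ell\ge1$ let $\zeta(\omega)$ consist of $w$ and of all the variables $\eta_{j,i'}$ with $|j|\le\ell$, except $\eta_0$. Then $\eta_0$ and $\zeta$ are independent. Put
\[
m^\mu(\eta_0,\zeta)=\EE\Big[\int\psi\,d\mu_\omega\,\Big|\,\eta_0,\zeta\Big],
\]
and define $m^\nu$ in the same way. By martingale convergence we can fix $\ell$ so that $m^\mu\ne m^\nu$ with positive probability. After exchanging $\mu$ and $\nu$ if necessary, we find numbers $r_+>r_-$ and $L>0$, and a set $S$ of pairs $(\eta_0,\zeta)$ with positive probability, on which
\[
m^\mu\ge r_+,\qquad m^\nu\le r_-,\qquad|\eta_0|\le L .
\]
Let $S_\zeta=\{\eta:(\eta,\zeta)\in S\}$. Since $\rho$ has no atoms,
\[
\Delta=\EE\int_{S_\zeta}\int_{S_\zeta}\max\{\eta'-\eta,0\}\,d\rho(\eta)\,d\rho(\eta')>0 .
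\]

\smallskip
\emph{Step 2: resampling.}
Fix $\eps\in(0,1]$ and put $t=\eps/\sqrt n$. To each site $j\in\mathbb Z$ we attach three auxiliary variables, all independent of each other and of $\omega$:
\begin{itemize}
\item a mark, present with probability $1/2$;
\item a coin, which succeeds with probability $t$;
\item a variable $\eta_j'$ with law $\rho$.
\end{itemize}
A site is \emph{active} if it is marked and no other site within distance $\ell$ is marked. This has probability $q=2^{-2\ell-1}$. Write $\zeta_j=\zeta(\theta^j\omega)$.

For $0\le j<n$ we set $\eta_j^+=\eta_j'$ if $j$ is active, its coin succeeds, $\eta_j$ and $\eta'_j$ both lie in $S_{\zeta_j}$, and $\eta_j'>\eta_j$. Otherwise we set $\eta_j^+=\eta_j$. We define $\eta^-_j$ in the same way with the inequality $\eta_j'<\eta_j$. Let
\[
\Phi^\pm_j=\Phi_{\theta^j\omega}+(\eta_j^\pm-\eta_j)\psi,\qquad G_n^\pm=G_n(\Phi^\pm).
\]
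From now on, expectations include the auxiliary variables.

\smallskip
\emph{Step 3: an upper bound.}
We claim that
\begin{equation}\label{second}
\EE(G_n^++G_n^--2G_n)\le4L\|\psi\|_\infty\,\eps^2\sqrt n .
\end{equation}
Condition first on $w$, on the marks, and on all the noise variables except the $\eta_j$ at active sites $j\in[0,n)$. Active sites are more than $\ell$ apart, so this determines $\zeta_j$ at each of them. Condition further on the set $\mathcal I$ of active $j\in[0,n)$ with $\eta_j\in S_{\zeta_j}$, and on the values $\eta_j$ for $j\notin\mathcal I$. Let $\EE'$ be the resulting conditional expectation.

Under this conditioning the variables $\eta_j$, $j\in\mathcal I$, are independent, with laws $\rho^j=\rho(\,\cdot\,|S_{\zeta_j})$. For each sign, the variables $\eta_j^\pm$ are independent too. Counting the mass that leaves and reaches each point, we find that their laws are $(1\pm tv_j)\rho^j$, where
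\[
v_j(\eta)=\rho\big(S_{\zeta_j}\cap(-\infty,\eta)\big)-\rho\big(S_{\zeta_j}\cap(\eta,\infty)\big).
\]
Note that $|v_j|\le1$ and $\int v_j\,d\rho^j=0$. Therefore
\[
\EE'(G_n^++G_n^--2G_n)=\EE'\big[(G_n-\EE'G_n)\,U\big],
\]
where
\[
U=\prod_{j\in\mathcal I}\big(1+tv_j(\eta_j)\big)+\prod_{j\in\mathcal I}\big(1-tv_j(\eta_j)\big)-2
=2\sum_{\substack{\emptyset\ne J\subset\mathcal I\\|J|\text{ even}}}t^{|J|}\prod_{j\in J}v_j(\eta_j).
\]
The terms of the last sum are orthogonal, so
\[
\EE'U^2\le4\big(\cosh(t^2n)-1\big)\le4\eps^4 .
\]
By \eqref{lip}, changing one $\eta_j$ within $S_{\zeta_j}$ changes $G_n$ by at most $2L\|\psi\|_\infty$. The Efron--Stein inequality then bounds the conditional variance of $G_n$ by $n(2L\|\psi\|_\infty)^2$. Now \eqref{second} follows from the Cauchy--Schwarz inequality.

\smallskip
\emph{Step 4: a lower bound.}
We claim that
\begin{equation}\label{first}
\liminf_{n\to\infty}\frac{\EE(G_n^+-G_n)}{\sqrt n}\ge\eps q\Delta r_+,\qquad
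\liminf_{n\to\infty}\frac{\EE(G_n^--G_n)}{\sqrt n}\ge-\eps q\Delta r_- .
\end{equation}
For the first inequality, let $(\omega,x)$ have law $\mu$ and be independent of the auxiliary variables. Consider
\[
\Gamma_n=S_n\Phi^+(x)-S_n\Phi(\omega,x)=\sum_{j<n}(\eta^+_j-\eta_j)\,\psi(f^j_\omega x).
\]
Given $(\omega,x)$, the summands are uniformly bounded and each is non-zero with probability at most $t$. Two of them are independent if their indices differ by more than $2\ell$. So the conditional variance of $\Gamma_n$ is $O(tn)=O(\sqrt n)$. Its conditional mean is $tq\,S_nu(\omega,x)$, where
\[
u(\omega,x)=\psi(x)\,\mathbf 1_S(\eta_0,\zeta)\int_{S_\zeta}\max\{\eta'-\eta_0,0\}\,d\rho(\eta').
\]
By the ergodic theorem, $\Gamma_n/\sqrt n$ converges in probability to $\eps q\int u\,d\mu$. Conditioning on $(\eta_0,\zeta)$ gives $\int u\,d\mu\ge\Delta r_+$.

Put $y=\eps q\Delta r_+$ and let $\vartheta>0$. Take $K$ and $C$ from Proposition~\ref{gibbs} with $\vartheta$ in place of $\eps$. Let $A$ be the random set of those $x\in H_n^K(\omega)$ for which
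\[
|D_n(\omega,x)|\le Cc_n\quad\text{and}\quad\Gamma_n\ge(y-\vartheta)\sqrt n .
\]
For large $n$ we have $\EE\mu_\omega(A)\ge1-2\vartheta$, so $\mu_\omega(A)\ge1/2$ with probability at least $1-4\vartheta$. On this event, Lemma~\ref{glue} applied to $\Psi=\Phi^+$ gives
\begin{align*}
G_n^++R_n(\Phi^+)&\ge\log\int_Ae^{S_n(g+\Phi)+\Gamma_n}\,d\mu_\omega\\
&\ge G_n-Cc_n+(y-\vartheta)\sqrt n-\log2 .
\end{align*}
Since $|\eta^+_j-\eta_j|\le2L$, we have $\EE R_n(\Phi^+)=O(c_n)$, and by hypothesis $c_n=o(\sqrt n)$. As $\vartheta$ is arbitrary, the negative part of $(G_n^+-G_n)/\sqrt n-y$ tends to zero in probability.

By \eqref{lip}, $|G_n^+-G_n|$ is at most $2L\|\psi\|_\infty$ times the number of successful coins in $[0,n)$. Hence $(G_n^+-G_n)/\sqrt n$ is bounded in $L^2$, and the first inequality in \eqref{first} follows.

The second is proved in the same way, with $\nu$ and $\Phi^-$ in place of $\mu$ and $\Phi^+$. The function $u$ becomes
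\[
-\psi(x)\,\mathbf 1_S(\eta_0,\zeta)\int_{S_\zeta}\max\{\eta_0-\eta',0\}\,d\rho(\eta'),
\]
whose $\nu$-integral is at least $-\Delta r_-$.

\smallskip
Together, \eqref{second} and \eqref{first} give $q\Delta(r_+-r_-)\le4L\|\psi\|_\infty\,\eps$ for every $\eps\in(0,1]$. This is a contradiction.
\end{proof}

\begin{remark}
The proof does not use the density of the span of the $\psi_i$. So noise in a single observable already forces the two states to give that observable the same sample averages.
\end{remark}

\subsection{Uniqueness without noise}
When the distortion is bounded, the freedom to choose when to pass from one state to the other outweighs the cost of passing. This is the classical argument against coexistence in dimension one. Petersen, Quas and Shin \cite{PQS} used a related switching argument for relative entropy.

\begin{proof}[Proof of Theorem~\ref{thB}]
Suppose that $\mu\ne\nu$ are ergodic equilibrium states with bounded distortion. Choose a potential $u$ with $\sup_\omega\|u_\omega\|_\beta<\infty$ such that $\int u\,d\mu=1$ and $\int u\,d\nu=-1$. Put $\eps=1/30$. Since $c_n$ is bounded, Proposition~\ref{gibbs} and \eqref{cost} give $K$ and $C$ such that, for all $m>K$,
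\[
\mu\big(H_m^K\cap\{|D_m|\le C\}\big)\ge1-\eps,\qquad\PP(R_m\le C)\ge1-\eps ,
\]
and such that the first inequality also holds for $\nu$ and its own function $D_m$.

Fix a large integer $J$, and then take $n$ large. For $1\le j\le J$, call a point \emph{positive} if the Birkhoff sums of $u$ are positive on each of the first $j$ blocks of length $n$ of its orbit. Define \emph{negative} points in the same way. Let $Z_j^\pm(\omega,z)$ be the part of the sum $\mathcal L^{jn}_\omega1(z)$ that comes from positive, respectively negative, preimages. We claim that, for each $j$ and each sign, with probability at least $1-5\eps$,
\begin{equation}\label{phase}
Z^\pm_j(\omega,z)\ge\tfrac12e^{G_{jn}(\omega)-2C}\quad\text{for all }z\in M .
\end{equation}

Indeed, let $A$ be the set of points of $H^K_{jn}$ with $|D_{jn}|\le C$ whose $j$ block sums all exceed $n/2$. For large $n$, the ergodic theorem gives $\mu(A)\ge1-2\eps$. So with probability at least $1-5\eps$ we have both $\mu_\omega(A)\ge1/2$ and $R_{jn}\le C$. Since $\sum_ib_i^\beta<\infty$, a point that follows a point of $A$ is positive once $n$ is large. Now \eqref{phase} for the plus sign follows from Lemma~\ref{glue}. For the minus sign use $\nu$.

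Next, for $1\le j<J$, Birkhoff sums cancel in the identity
\[
G_{Jn}-G_{jn}-G_{(J-j)n}\circ\theta^{jn}=D_{Jn}-D_{jn}-D_{(J-j)n}\circ F^{jn}.
\]
So the left side is at most $3C$ with probability at least $1-3\eps$. Call $j$ \emph{good} for $\omega$ if this bound holds and \eqref{phase} holds both for $Z^+_j(\omega,\cdot)$ and for $Z^-_{J-j}(\theta^{jn}\omega,\cdot)$. Each $j$ is good with probability at least $1-13\eps>1/2$. Hence some $\omega$ has at least $(J-1)/2$ good indices.

Fix this $\omega$ and any $z$. For a good $j$, consider the preimages of $z$ under $f^{Jn}_\omega$ whose first $j$ block sums are positive and whose last $J-j$ block sums are negative. They contribute at least $\frac14e^{G_{Jn}-7C}$ to $\mathcal L_\omega^{Jn}1(z)$. These sets of preimages are disjoint for different $j$. Taking the minimum over $z$ gives $1\ge\frac18(J-1)e^{-7C}$. This is false for large $J$, because $C$ does not depend on $J$.
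\end{proof}

\section{Equilibrium stability}\label{stability}

Throughout this section we assume (IV), and we prove Theorem~\ref{thC}.

\begin{lemma}\label{weak}
Conditions {\rm(I)} and {\rm(II)} hold, and every $n$ is a zooming time of every point, with $a_k=Ck^{-1/\alpha}$. Moreover, for any $z,z'\in M$ there is a bijection $y\mapsto y'$ between their preimages under $f^n_\omega$ such that
\[
d(f^j_\omega y,f^j_\omega y')\le C(n-j)^{-1/\alpha}\quad\text{for }0\le j<n .
\]
The constant $C$ depends only on $M$, $\alpha$, $\kappa$ and $\delta_0$.
\end{lemma}

\begin{proof}
Condition (I) is clear. Take $\delta=\delta_0/3$. Each $f_\omega$ is a covering map, and lifting a path does not increase its length. Lifting minimizing geodesics proves (Z2).

If $y\in B_\omega(x,n,\delta)$ and $y\neq x$, the distances $s_j=d(f^j_\omega x,f^j_\omega y)$ satisfy $s_j+\kappa s_j^{1+\alpha}\le s_{j+1}<\delta$ for $j<n$. Hence $s_j^{-\alpha}-s_{j+1}^{-\alpha}$ is bounded below by a positive constant, and (Z1) follows.

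To get the bijection, lift a minimizing geodesic from $z$ to $z'$. Cut it into a bounded number of arcs shorter than $\delta$, and apply (Z1) to each arc. Finally, the case $z=f^n_\omega x$, $j=0$ shows that every $z'$ has a preimage within $Cn^{-1/\alpha}$ of $x$. This gives (II).
\end{proof}

Thus, when $\beta>\alpha/2$, every ergodic measure has subdiffusive distortion. When $\beta>\alpha$, every ergodic measure has bounded distortion. Moreover Lemma~\ref{jac} applies to all of $\MM$, so all entropies are at most $\log N$.

For $T>0$ put $G_n^T=TG_n(\Phi/T)$, and let
\[
G_n^0=\lim_{T\to0}G_n^T=\min_z\max_{f^n_\omega y=z}S_n\Phi(\omega,y).
\]
These sequences are superadditive and satisfy \eqref{lip}. By Lemma~\ref{weak}, replacing the minimum over $z$ by the maximum increases $G_n^T$ by at most
\[
R'_n(\Phi)=C^\beta\sum_{j<n}|\Phi_{\theta^j\omega}|_\beta\,(n-j)^{-\beta/\alpha}.
\]
It follows that
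\begin{equation}\label{add}
0\le G^T_{2n}-G^T_n-G_n^T\circ\theta^n\le R'_n ,
\end{equation}
and that
\begin{equation}\label{approx}
\EE G_n^T\le nP_T(\Phi)\le\EE G_n^T+\EE R_n' .
\end{equation}
For $T>0$, the left inequality in \eqref{approx} is \eqref{upper}. The right one follows from \eqref{rok} with $u=e^{S_n\Phi/T}$ and Jensen's inequality. The case $T=0$ follows by taking the limit. Both \eqref{add} and \eqref{approx} hold for every potential.

\subsection{Existence and uniqueness}
The set $\MM$ is compact \cite{Crauel}, and the entropy is upper semicontinuous on it. To see the latter at a measure $\mu$, choose $\mathcal P$ with $\mu(\Omega\times\partial\mathcal P)=0$. This partition is generating for all invariant measures. By \eqref{ks}, the entropy is then the infimum of $\frac1nH(\bigvee_{j<n}F^{-j}\mathcal P\,|\,\mathcal Q)$ over $n$ and over finite partitions $\mathcal Q$ of $\Omega$. Each of these functions of the measure is continuous at $\mu$.

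Hence, for every potential and every $T\ge0$, the equilibrium states form a non-empty compact face of $\MM$. Its extreme points are ergodic. For $T>0$, item (1) of Theorem~\ref{thC} now follows from Theorem~\ref{thA} applied to $\Phi/T$.

Let $T=0$, and let $\mu$ be an ergodic maximizer. Put $D_n=G_n^0-S_n\Phi$. For every sequence $\Psi$ and every $x$ we have
\[
S_n\Psi(x)\le G_n^0(\Psi)+R_n'(\Psi).
\]
So $D_n\ge-R'_n$, while $\int D_n\,d\mu\le0$ by \eqref{approx}. Thus $\int|D_n|\,d\mu\le2\EE R_n'=o(\sqrt n)$.

We repeat the proof of Proposition~\ref{main} with $G_n^0$ in place of $G_n$. Steps 1--3 use only \eqref{lip}. In Step 4 we replace Lemma~\ref{glue} and Proposition~\ref{gibbs} by the pointwise bound
\[
G_n^0(\Phi^+)-G_n^0\ge\Gamma_n-D_n-R_n'(\Phi^+).
\]
Taking expectations gives the first inequality in \eqref{first}, and the second is obtained in the same way from another ergodic maximizer $\nu$. So the ergodic maximizer is unique, and item (1) is proved.

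\subsection{Continuity}
Suppose that two maps satisfying (IV) are uniformly $\eps$-close, with $\eps$ small. Lifting geodesics pairs the preimages of any point under the two maps, within distance $\eps$. So for fixed $n$, the variable $G_n^T$ converges in probability along the sequence in item (2). It converges in $L^1$ too, by uniform integrability. The error $\EE R_n'/n$ in \eqref{approx} tends to zero as $n\to\infty$, uniformly along the sequence. Hence the pressures converge. The same is true if we add a fixed potential to all the $\Phi_m=\phi_m+\xi_0$.

Let $\mu_m$ be the equilibrium states along the sequence, and let $\mu$ be the one for the limit system. Let $u$ be a potential and $s>0$. For the $m$-th system,
\[
P_{T_m}(\Phi_m+su)\ge P_{T_m}(\Phi_m)+s\int u\,d\mu_m .
\]
If $\mu^{(s)}$ is an equilibrium state of $\Phi+su$ for the limit system, we obtain
\[
\limsup_{m\to\infty}\int u\,d\mu_m\le\frac{P_T(\Phi+su)-P_T(\Phi)}s\le\int u\,d\mu^{(s)} .
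\]
By upper semicontinuity and uniqueness, $\mu^{(s)}\to\mu$ as $s\to0$. Applying the same argument to $-u$, we get $\int u\,d\mu_m\to\int u\,d\mu$. Potentials are dense in $L^1(\Omega,C^0(M))$, so item (2) follows.

\subsection{A modulus of continuity}
Put $\gamma=1-\beta/\alpha\in(0,1/2)$ and $p_n(t)=\frac1n\EE G_n^T(\Phi+u_t)$. By \eqref{approx},
\[
P_T(\Phi+u_t)=p_1(t)+\sum_{n=1,2,4,\dots}\big(p_{2n}(t)-p_n(t)\big).
\]
The general term is the expectation of the middle expression in \eqref{add}, divided by $2n$.

Adding $u_t$ to the potential translates the Gaussian vector $(\eta_{j,i})_{0\le j<2n,\,i\ge1}$ by $(t,\dots,t)$, which has norm $\sqrt{2n}\,|t|$. Let $Y$ be a function of a standard Gaussian vector $\eta$. By the Cameron--Martin formula, the first and second derivatives of $v\mapsto\EE Y(\eta+v)$ along unit vectors are bounded by $2\|Y(\eta+v)\|_{L^2}$.

We apply this for fixed $w$. For $|t|\le2$, the $L^2$ norm of $R'_n(\Phi+u_t)$ over the noise has mean at most $Cn^\gamma$ with respect to $w$. So \eqref{add} gives
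\[
\|D(p_{2n}-p_n)\|\le Cn^{\gamma-1/2},\qquad\|D^2(p_{2n}-p_n)\|\le Cn^\gamma .
\]
The first two derivatives of $p_1$ are bounded in the same way, because $|G_1^T-T\log\deg f_\omega|\le\|\Phi_\omega\|_\infty$. None of these constants depends on $T$. Therefore $t\mapsto P_T(\Phi+u_t)$ is differentiable. For $|t|\le1$, its derivatives at $t$ and at $0$ differ in norm by at most
\[
C\sum_{n=1,2,4,\dots}\min\{n^\gamma|t|,\ n^{\gamma-1/2}\}\le C'|t|^{1-2\gamma}.
\]
An equilibrium state is a tangent functional to the pressure, so the derivative at $t$ in the direction $s$ is $\int u_s\,d\mu^{t,T}$. Since $1-2\gamma=2\beta/\alpha-1$, this proves item (3) and finishes the proof of Theorem~\ref{thC}.

\section{Applications}\label{applications}

\begin{example}\label{nue}
Let the $f_\omega$ belong to a $C^1$-compact family of local diffeomorphisms of a closed manifold, and assume (II). Contracting regions of any size are allowed. Let $\mu$ be ergodic with $\int\log\|Df_\omega(x)^{-1}\|\,d\mu<0$.

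By Pliss's lemma, almost every point has hyperbolic times with positive lower density. These are zooming times with $a_k$ exponentially small; see \cite[Section 5]{ABV} and \cite[Lemma 3.1]{BR}. As $\mu(H_n)$ is non-increasing, Fatou's lemma gives $\inf_n\mu(H_n)>0$. So $\mu$ has bounded distortion for every $\beta$. By Theorem~\ref{thB}, every H\"older potential has at most one ergodic equilibrium state of this kind.
\end{example}

\begin{example}
Let the $f_\omega$ be $C^1$ coverings of the circle with uniformly bounded derivatives. Suppose that $|f_\omega'(x)|\ge1+c\,d(x,\Lambda_\omega)^\alpha$, where $c>0$ and the $\Lambda_\omega$ are non-empty finite sets of bounded cardinality. Then (IV) holds. This class contains random compositions of intermittent circle maps over any ergodic driving system. If $\alpha<2$, Theorem~\ref{thC} applies to every Lipschitz potential, at every temperature.
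\end{example}

\begin{example}
Let $f$ be the one-sided full shift on finitely many symbols. Let $\phi$ be a continuous function whose oscillation on cylinders of length $k$ is at most $v_k$, where $v_k$ decreases strictly to zero. Put $d(x,y)=v_k$ when the longest common prefix of $x$ and $y$ has length $k$. Then $\phi$ is Lipschitz, and every time is a zooming time with $a_k=v_k$.

Take for $\psi_i$ suitable multiples of the indicator functions of cylinders. If $\sum_{k\le n}v_k=o(\sqrt n)$, Theorem~\ref{thA} and the existence argument of Section~\ref{stability} show that $\phi+\xi_0$ has exactly one equilibrium state. For Dyson's potential $\sum_{k\ge1}x_0x_k/k^s$ the condition is $s>3/2$. This agrees with the Imry--Ma threshold for the long-range random field Ising chain; see \cite{COP}.
\end{example}

We end with the example \eqref{circle}. The proof of item (2) uses a recursion on a binary tree similar to the one studied by Derrida and Retaux \cite{DR}.

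\begin{proof}[Proof of Theorem~\ref{thD}]
We have $f'=1+2(1+\alpha)4^\alpha r^\alpha$. The relative entropy of $\mu\in\MM$ is at most the entropy of its projection to the circle. So Ruelle's inequality \cite{Ruelle} gives, for $\beta\le\alpha$,
\begin{equation}\label{ruelle}
h_\mu(F|\theta)\le\int\log f'\,d\mu\le C\int r^\beta\,d\mu .
\end{equation}
If $A\ge C$, the pressure of $-Ar^\beta$ is therefore zero, and both fixed points attain it. This proves item (1).

For item (2), the two fixed points again give the value zero, since the noise has mean zero. By \eqref{ruelle} it suffices to prove that
\begin{equation}\label{goal}
\int\xi_0(x)\,d\mu\le C\int r^\beta\,d\mu\quad\text{for every }\mu\in\MM .
\end{equation}

Let $n$ be a power of $2$, and let $x_j=f^jx$ be any orbit. Put $\sigma_j=1$ if the fixed point nearest to $x_j$ is $0$, and $\sigma_j=-1$ otherwise. Let $\chi_j=\frac12(\xi_j(0)-\xi_j(\frac12))$ and $\bar\chi_j=\frac12(\xi_j(0)+\xi_j(\frac12))$. Both are bounded i.i.d.\ sequences with mean zero, and
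\begin{equation}\label{split}
\sum_{j<n}\xi_j(x_j)\le\sum_{j<n}\bar\chi_j+\sum_{j<n}\sigma_j\chi_j+L\sum_{j<n}r(x_j)^\beta .
\end{equation}

\emph{The cost of a run.} A \emph{run} is a maximal integer interval $I\subset[0,n)$ on which $\sigma$ is constant. If $\sigma_{j+1}\ne\sigma_j$ then $r(x_j)\ge1/12$. Moreover $r(fx)\le r(x)+Cr(x)^{1+\alpha}$, and so $r(x_{j-1})^{-\alpha}\le r(x_j)^{-\alpha}+C'$. Thus, $i$ steps before the end of any run except the last, we have $r\ge c(i+1)^{-1/\alpha}$. Since $\beta\le\alpha/2$, summing over the runs gives
\begin{equation}\label{runs}
\sum_I|I|^{1/2}\le\sqrt n+C\sum_{j<n}r(x_j)^\beta .
\end{equation}

\emph{The gain from the noise.} For a dyadic interval $J\subset[0,n)$ with halves $J'$ and $J''$, let
\[
e_J=|J|^{-1/2}\Big(\sum_{j\in J'}\chi_j-\sum_{j\in J''}\chi_j\Big).
\]
Let $\mathcal T$ be the family of dyadic intervals on which $\sigma$ is not constant. Expanding $\sigma$ in the Haar basis gives
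\[
\sum_{j<n}\sigma_j\chi_j\le\Big|\sum_{j<n}\chi_j\Big|+\sum_{J\in\mathcal T}|J|^{1/2}|e_J| .
\]
A run meets at most two members of $\mathcal T$ of a given length $l$, because it contains none of them. So the number of these members is at most $2\sum_I\min\{|I|/l,1\}$. Summing over dyadic $l$, we get
\begin{equation}\label{tree}
\sum_{J\in\mathcal T}|J|^{1/2}\le C\sum_I|I|^{1/2}.
\end{equation}

For a constant $A_0$, define $V_J=0$ when $|J|=1$, and
\[
V_J=\max\Big\{0,\ |e_J|-A_0+\frac{V_{J'}+V_{J''}}{\sqrt2}\Big\}\quad\text{when }|J|\ge2 .
\]
These variables depend only on the noise. The family $\mathcal T$ contains the parent of each of its members other than $[0,n)$. So by induction,
\[
\sum_{J\in\mathcal T}|J|^{1/2}\big(|e_J|-A_0\big)\le\sqrt n\,V_{[0,n)} .
\]
Let $p$ be the exponent conjugate to $\sqrt2$. By Hoeffding's inequality, $(\EE e^{p|e_J|})^{1/p}\le C$ uniformly in $J$. Since $V_{J'}$ and $V_{J''}$ are independent, H\"older's inequality gives
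\[
\EE e^{V_J}\le1+Ce^{-A_0}\big(\EE e^{V_{J'}}\,\EE e^{V_{J''}}\big)^{1/\sqrt2}.
\]
Choose $A_0$ with $4Ce^{-A_0}\le1$. Then by induction $\EE e^{V_J}\le2$ for all $J$.

Combining these estimates with \eqref{split}, \eqref{runs} and \eqref{tree}, we obtain for every $x$
\[
\sum_{j<n}\xi_j(f^jx)\le C\sum_{j<n}r(f^jx)^\beta+Y_n(\omega),\qquad\EE|Y_n|=O(\sqrt n),
\]
where $Y_n$ does not depend on $x$. Integrate with respect to $\mu$, divide by $n$ and let $n\to\infty$. This gives \eqref{goal}.
\end{proof}

\begin{remark}
Noise removes coexistence, but it does not make equilibrium states expanding. Take the map \eqref{circle}, an exponent $\beta\in(\alpha/2,\alpha]$ and a noise with $\|\xi_j\|_\beta\le L$. By \eqref{ruelle}, for large $A$ the unique equilibrium state of $-A\,d(x,0)^\beta+\xi_0$ is carried by the neutral point $0$. Its entropy and its Lyapunov exponent are zero. So Theorem~\ref{thC} covers potentials that have no pressure gap.
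\end{remark}

\end{document}
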